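# A second-moment proof of the central limit theorem for dyadic kernel density estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graham, Niu and Powell proved that the kernel density estimator for undirected dyadic data is asymptotically normal, whether or not the model is degenerate. We give a short proof: delete two nodes, apply Taylor's formula once, and bound three errors by second moments. The proof uses no Hoeffding decomposition, no martingale and no other central limit theorem, and it treats all regimes at once. It needs weaker assumptions and gives a rate of convergence.

## 1. The theorem

Let $N\ge3$ and $n=\binom N2$. Let $A_1,\dots,A_N$ be i.i.d., and let $V_{ij}=V_{ji}$ $(i<j)$ be i.i.d. and independent of the $A_i$. A *dyadic array* is a family
$$W_{ij}=W(A_i,A_j,V_{ij}),$$
where $W$ is a real measurable function, symmetric in its first two arguments.

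Fix such a model and a point $w$. Let $K$ be a bounded, symmetric, compactly supported kernel with $\int K=1$. For a bandwidth $h=h_N$, put
$$K_{ij}=\frac1hK\Big(\frac{w-W_{ij}}h\Big),\qquad \hat f=\frac1n\sum_{i<j}K_{ij},\qquad \sigma^2=\operatorname{Var}\hat f .$$

We assume that, given $A_1=a$, the variable $W_{12}$ has a density $f(\cdot\mid a)$, and that there are $M,u_0>0$ such that for all $a$ and all $|u|\le u_0$,
$$f(w+u\mid a)\le M,\qquad |f(w+u\mid a)+f(w-u\mid a)-2f(w\mid a)|\le Mu^2. \tag{A}$$
Graham, Niu and Powell [GNP] assume that the density of $W_{12}$ given both $A_1$ and $A_2$ is bounded and has a bounded second derivative. This implies (A), by Taylor's formula and averaging over $A_2$.

Write
$$f(w)=Ef(w\mid A_1),\qquad \Omega_1=\operatorname{Var}f(w\mid A_1),\qquad \Omega_2=f(w)\int K^2 .$$

**Theorem.** *Assume (A), $f(w)>0$, $h\to0$ and $nh\to\infty$. Then*
$$\frac{\hat f-E\hat f}{\sigma}\Rightarrow\mathcal N(0,1).$$
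*One may replace $E\hat f$ by $f(w)$ if $nh^5\to0$, or if $\Omega_1>0$ and $Nh^4\to0$. In particular:*

* **(a) Non-degenerate case.** *If $\Omega_1>0$, $Nh\to\infty$ and $Nh^4\to0$, then* $\sqrt N(\hat f-f(w))\Rightarrow\mathcal N(0,4\Omega_1)$.
* **(b) Knife-edge case.** *If $Nh\to c\in(0,\infty)$, then* $\sqrt N(\hat f-f(w))\Rightarrow\mathcal N(0,4\Omega_1+2\Omega_2/c)$.
* **(c) Degenerate case.** *If $\Omega_1=0$ and $nh^5\to0$, then* $\sqrt{nh}\,(\hat f-f(w))\Rightarrow\mathcal N(0,\Omega_2)$.

This contains the main result of [GNP, §4]. Section 6 matches the two statements and records two small corrections.

## 2. Earlier proofs and what is new

**Earlier proofs.** The proofs I know all begin by splitting $\hat f-E\hat f$ into a sum over nodes, a degenerate U-statistic, and a sum of conditionally independent edge terms.

* [GNP] discard the U-statistic and arrange the other two parts into a martingale with $N+n$ increments. They check a Lyapunov condition with third moments, and a stability condition with fourth moments and a law of large numbers for U-statistics. They then apply the martingale central limit theorem.
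* Chiang and Tan [CT] also work from this decomposition. They obtain studentized and empirical likelihood versions when $Nh^2\to\infty$ and $Nh^{5/2}\to0$.
* Cattaneo, Feng and Underwood [CFU] approximate the node sum, approximate the edge sum conditionally on the $A_i$, and glue the two approximations together. Their results are uniform in $w$, which ours are not.

At a single point, the conditioning argument is the shortest earlier route I know. It still needs the decomposition, a bound on the U-statistic, a law of large numbers for the conditional variance, two central limit theorems, and a step combining them.

Standard general bounds do not give the theorem directly. The local-dependence bounds of [R, Theorem 3.6] and [CSZ, Theorem 2.1] contain a term of order at least $(Nh^4)^{-1/2}$ in case (a), which diverges. Le Minh's theorem for two-way arrays [L, Theorem 1] rests on a de Jong theorem and assumes projections of bounded kurtosis. Here the edge terms have kurtosis of order $1/h$.

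**What is new.** We show that the decomposition, and with it each of the steps above, is unnecessary. Two observations replace them.

1. All covariances in a dyadic array are nonnegative. Hence the edges meeting two given nodes carry at most a fraction $4/N$ of the variance, whether or not the model is degenerate.
2. Although $K_{12}$ can be of order $1/h$, its conditional absolute mean given one endpoint is bounded.

The complete proof is in Sections 3 and 4. The only limit theorem it quotes, apart from Slutsky's lemma, is Lévy's continuity theorem. It does not need a density given both endpoints, and it covers the whole range $h\to0$, $nh\to\infty$. Section 5 adds a Wasserstein rate and ratio consistency of the usual variance estimator on that range.

**Credit for the method.** The approach is Stein's [S], in the characteristic-function form of Tikhomirov [T]. Deleting a neighbourhood of dependence is classical [BE, BKR]. For ordinary U-statistics, central limit theorems under hypotheses like those of our lemma go back to Jammalamadaka and Janson [JJ], and [DP] gives quantitative results. The contribution here is the short estimate below and the resulting proof of the theorem.

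## 3. The lemma

**Lemma.** *Let $(X_{ij})$ be a dyadic array and $S=\sum_{i<j}X_{ij}$. Suppose that, for constants $\alpha$ and $\beta$,*
$$EX_{12}=0,\qquad ES^2=1,\qquad |X_{12}|\le\alpha,\qquad E\big[\,|X_{12}|\bigm|A_1\big]\le\beta .$$
*Put $\delta=\alpha+N\beta+N^{-1/2}$. If $F:\mathbb R\to\mathbb C$ has $|F'|\le L_1$ and $F'$ is $L_2$-Lipschitz, then*
$$\big|E[SF(S)-F'(S)]\big|\le(L_1+3L_2)\,\delta. \tag{1}$$
*Consequently $S\Rightarrow\mathcal N(0,1)$ along any sequence of such arrays with $\delta\to0$.*

**Proof.** Put $g(A_1)=E[X_{12}\mid A_1]$, $v=EX_{12}^2$ and $\gamma=Eg(A_1)^2$. Two entries have covariance $v$, $\gamma$ or $0$ according as they share two nodes, one node or none. Thus
$$ES^2=nv+2n(N-2)\gamma=1. \tag{2}$$
These covariances are nonnegative, and $E[X_{ij}S]=1/n$ by symmetry. So any sum $U$ of $m$ distinct entries satisfies
$$EU^2\le E[US]=m/n. \tag{3}$$

Now delete nodes 1 and 2. That is, write $S=T+D$, where
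$$D=X_{12}+R_1+R_2,\qquad R_i=\sum_{k\ge3}X_{ik}.$$
The remaining sum $T$ is measurable with respect to $\mathcal G=\sigma(A_k,V_{kl}:k,l\ge3)$, which is independent of $X_{12}$. In particular $E[X_{12}F(T)]=0$. Put
$$G=nE[X_{12}D\mid\mathcal G],\qquad\text{so that}\qquad EG=nE[X_{12}S]=1 .$$
By symmetry and Taylor's formula,
$$E[SF(S)]=nE\big[X_{12}\big(F(T+D)-F(T)\big)\big]=E[GF'(T)]+\rho,$$
where $|\rho|\le\frac12L_2\,nE[|X_{12}|D^2]$. Therefore
$$E[SF(S)-F'(S)]=\rho+E[F'(T)-F'(S)]+E[(G-1)F'(T)] .$$

*First term.* Given $A_i$, the variables $X_{12}$ and $R_i$ are independent $(i=1,2)$. So (3) gives $E[|X_{12}|R_i^2]\le\beta\,ER_i^2\le N\beta/n$. Also $E|X_{12}|^3\le\alpha v\le\alpha/n$. Since $D^2\le3(X_{12}^2+R_1^2+R_2^2)$,
$$|\rho|\le\tfrac32L_2(\alpha+2N\beta).$$

*Second term.* By (3), $ED^2\le(2N-3)/n\le4/N$. Hence
$$|E[F'(T)-F'(S)]|\le L_2E|D|\le2L_2N^{-1/2}.$$

*Third term.* For $k\ge3$, both $X_{12}X_{1k}$ and $X_{12}X_{2k}$ have conditional mean $b(A_k):=E[g(A_1)X_{1k}\mid A_k]$ given $\mathcal G$. So
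$$G=nv+2n\sum_{k\ge3}b(A_k)$$
is a constant plus an i.i.d. sum. By Cauchy–Schwarz,
$$b(A_3)^2\le\beta\,E\big[g(A_1)^2|X_{13}|\bigm|A_3\big].$$
Taking expectations and then conditioning on $A_1$ gives $Eb(A_3)^2\le\beta^2\gamma$. By (2),
$$\operatorname{Var}G\le4n^2(N-2)\beta^2\gamma\le2n\beta^2\le(N\beta)^2 .$$
The third term is therefore at most $L_1N\beta$ in absolute value. Adding the three bounds proves (1).

Finally, let $\psi(t)=Ee^{\mathrm itS}$. With $F(x)=e^{\mathrm itx}$, (1) reads $|\psi'(t)+t\psi(t)|\le(|t|+3t^2)\delta$. Hence
$$\big|\psi(t)-e^{-t^2/2}\big|=\Big|\int_0^te^{(u^2-t^2)/2}\big(\psi'(u)+u\psi(u)\big)\,du\Big|\le\big(\tfrac12t^2+|t|^3\big)\delta,$$
and Lévy's continuity theorem finishes the proof. ∎

## 4. Proof of the theorem

Throughout, $N$ is large and $C$ denotes constants that do not depend on $N$. Substitute $x=w-hu$ in the integrals against $f(x\mid A_1)$, and use (A) and the symmetry of $K$. This gives, uniformly in $A_1$,
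$$|K_{12}|\le C/h,\qquad E\big[\,|K_{12}|\bigm|A_1\big]\le C, \tag{4}$$
$$E[K_{12}\mid A_1]=f(w\mid A_1)+O(h^2),\qquad hEK_{12}^2=\Omega_2+O(h^2). \tag{5}$$
Put $\omega_1=\operatorname{Var}E[K_{12}\mid A_1]$ and $\omega_2=h\operatorname{Var}K_{12}$. Counting covariances as in (2), and using (5),
$$\sigma^2=\frac{\omega_2}{nh}+\frac{2(N-2)}n\,\omega_1,\qquad \omega_2\to\Omega_2,\qquad \sqrt{\omega_1}=\sqrt{\Omega_1}+O(h^2). \tag{6}$$
Since $\Omega_2>0$, we have $1/\sigma\le C\sqrt{nh}$.

Apply the lemma to $X_{ij}=(K_{ij}-EK_{12})/(n\sigma)$, for which $S=(\hat f-E\hat f)/\sigma$. By (4) we may take $\alpha=C/(nh\sigma)$ and $\beta=C/(n\sigma)$. Then
$$\delta\le C\Big(\frac1{nh\sigma}+\frac1{N\sigma}+\frac1{\sqrt N}\Big)\le C\Big(\frac1{\sqrt{nh}}+\sqrt h+\frac1{\sqrt N}\Big)\to0, \tag{7}$$
so $S\Rightarrow\mathcal N(0,1)$.

By (5), $(E\hat f-f(w))/\sigma=O(h^2/\sigma)$. This is always $O(\sqrt{nh^5})$, and by (6) it is $O(\sqrt{Nh^4})$ when $\Omega_1>0$. This proves the claim about centring at $f(w)$.

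The three limiting variances are read off from (6):

* In (a), $N\sigma^2\to4\Omega_1$.
* In (b), $nh^5\to0$ and $N/(nh)\to2/c$, so $N\sigma^2\to4\Omega_1+2\Omega_2/c$.
* In (c), $\omega_1=O(h^4)$, so $nh\sigma^2=\omega_2+O(Nh^5)\to\Omega_2$. ∎

## 5. Two supplements

Neither supplement is needed for the theorem. We keep its hypotheses and the notation $X_{ij},S,\delta$ of Section 4.

### A rate of convergence

Let $Z\sim\mathcal N(0,1)$. We quote one standard fact [CGS, Lemma 2.4]. For every 1-Lipschitz $\varphi$, the equation $F'(x)-xF(x)=\varphi(x)-E\varphi(Z)$ has a solution such that $|F'|\le\sqrt{2/\pi}$ and $F'$ is 2-Lipschitz. Inserting this solution in (1) bounds the Wasserstein distance:
$$d_W(S,Z):=\sup_{\varphi\ 1\text{-Lipschitz}}|E\varphi(S)-E\varphi(Z)|\le7\delta .$$
Thus (7) is a rate of convergence in every regime. It is $O(N^{-1/2})$ when $\Omega_1>0$ and $\liminf Nh>0$.

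### Variance estimation

Write $e\sim e'$ if the edges $e,e'$ share a node, allowing $e=e'$. The estimator of [FG], used in [GNP, §5], is the following sum over ordered pairs:
$$\hat\sigma^2=\frac1{n^2}\sum_{e\sim e'}(K_e-\hat f)(K_{e'}-\hat f)=\frac{\hat\Omega_2}{nh}+\frac{2(N-2)}n\,\hat\Omega_1. \tag{8}$$
Here $\hat\Omega_2=\frac hn\sum_e(K_e-\hat f)^2$, and $\hat\Omega_1$ is the average of the summands with $e\ne e'$.

**Proposition.** *We have $E|\hat\sigma^2/\sigma^2-1|\le C\delta$, so $\hat\sigma$ may replace $\sigma$ in the theorem. Moreover $\hat\Omega_2\to\Omega_2$ in probability. If $\liminf Nh>0$, then also $\hat\Omega_1\to\Omega_1$ in probability.*

(On the event $\hat\sigma^2\le0$, whose probability tends to zero, define the studentized statistic arbitrarily.)

**Proof.** Let $Q=\sum_{e\sim e'}X_eX_{e'}$, so that $EQ=1$. Each edge meets $2N-3$ edges, including itself. Hence
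$$\hat\sigma^2/\sigma^2=\sum_{e\sim e'}(X_e-S/n)(X_{e'}-S/n)=Q-(2N-3)S^2/n .$$
The subtracted term is nonnegative with mean at most $4/N$. It therefore suffices to show that $\operatorname{Var}Q\le C\delta^2$.

For $e_1\sim e_2$ and $e_3\sim e_4$, the covariance of $X_{e_1}X_{e_2}$ and $X_{e_3}X_{e_4}$ vanishes unless the four edges form a connected multigraph. It is at most $E[X_{e_1}X_{e_2}X_{e_3}X_{e_4}]$, because both means are nonnegative. There are $O(N^k)$ connected quadruples on $k$ nodes, for $2\le k\le5$. We show that each contributes at most $C\delta^2N^{-k}$.

If a node $j$ occurs in only one factor $X_{ij}$, we can *remove the leaf* $j$ by integrating out $(A_j,V_{ij})$. This replaces $X_{ij}$ by $g(A_i)$, or $|X_{ij}|$ by at most $\beta$.

*Case $k\le4$.* The multigraph has a cycle, possibly a doubled edge. Apply $|xy|\le(x^2+y^2)/2$ to two edges of the cycle. Each resulting term has the form $X_e^2|X_{e'}X_{e''}|$, where $e,e',e''$ still connect all $k$ nodes. Choose a spanning tree containing $e$. Bound the $4-k$ factors outside the tree by $\alpha$, and remove leaves until only $e$ remains. By (2), the result is at most
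$$v\,\alpha^{4-k}\beta^{k-2}\le C\delta^2N^{-k}.$$

*Case $k=5$.* The graph is a tree. Removing two of its leaves gives $g(A_i)g(A_j)X_eX_{e'}$, where $e,e'$ form a path containing $i$ and $j$, possibly with $i=j$. Use $|g(A_i)g(A_j)|\le(g(A_i)^2+g(A_j)^2)/2$. In each term, remove leaves until only $i$, respectively $j$, remains. By (2), the result is at most
$$\gamma\beta^2\le C\delta^2N^{-5}.$$
This proves the first claim.

Next, $\hat\Omega_2=\frac hn\sum_eK_e^2-h\hat f^2$. By (5) and (6), $\hat f\to f(w)$ in probability for every admissible kernel. The first term of $\hat\Omega_2$ is $\int K^2$ times the estimator with the admissible kernel $K^2/\int K^2$. Hence $\hat\Omega_2\to\Omega_2$ in probability.

If $\liminf Nh>0$, then $N\sigma^2$ and $N/(nh)$ are bounded, so $N(\hat\sigma^2-\sigma^2)\to0$ in probability. Comparing (8) with (6) gives $\hat\Omega_1-\omega_1\to0$ in probability, and $\omega_1\to\Omega_1$. ∎

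## 6. Comparison with the statement in [GNP]

These remarks refer to the July 2019 version.

**Normalization.** [GNP] divide by $\sigma_N$, where
$$\sigma_N^2=\frac1nE\operatorname{Var}(K_{12}\mid A_1,A_2)+\frac4N\omega_1 .$$
Under their assumptions $E[K_{12}\mid A_1,A_2]$ is bounded. Therefore
$$\sigma^2-\sigma_N^2=\frac{\operatorname{Var}E[K_{12}\mid A_1,A_2]-2\omega_1}n=O(1/n)=O(h\sigma^2).$$
So $\sigma_N/\sigma\to1$, and the theorem holds with their normalization.

**Positivity.** The condition $f(w)>0$ is implicit in [GNP], whose lower bounds on $\sigma_N$ need $\Omega_1>0$ or $\Omega_2>0$. If $f(w)=0$, then $\Omega_1=\Omega_2=0$. The limits in (a)–(c) are then point masses at zero, and they follow from (5), (6) and Chebyshev's inequality.

**The knife-edge constant.** [GNP] print $\Omega_2/c$ in (b). Since $N/(nh)=2/((N-1)h)$, their own variance formula gives $2\Omega_2/c$.

**Bias under degeneracy.** The condition $nh^5\to0$ in (c) is the undersmoothing under which [GNP] state that limit. Their discussion of degeneracy also mentions the weaker conditions $Nh\to\infty$ and $Nh^4\to0$. These suffice for centring at $E\hat f$, as our theorem shows, but not for centring at $f(w)$. For example, let $\Omega_1=0$, $h=N^{-1/3}$ and $f''(w)\int u^2K(u)\,du\ne0$. Then the bias divided by $\sigma$ has exact order $N^{1/6}$.

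**The bandwidth range.** Under the assumptions of [GNP], the condition $nh\to\infty$ is necessary. Given the $A_i$, the $K_{ij}$ are independent, and each is nonzero with probability at most $Ch$. Hence $P(\hat f=0)\ge(1-Ch)^n$. If $nh$ is bounded along a subsequence, this atom rules out a standard normal limit.

**Models without edge noise.** Assumption (A) conditions on only one endpoint. The same proof therefore covers models $W_{ij}=W(A_i,A_j)$ satisfying (A), an extension proposed in [GNP, §7]. An example is $W_{ij}=|A_i-A_j|$ at $w>0$, when $A_1$ has a bounded density with bounded second derivative.
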